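# Generic uniqueness and robust non-uniqueness of optimal transport on manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ahmad, Kim and McCann proved that a subtwisted cost has a unique optimal plan for every absolutely continuous source and every target. Among closed source manifolds, their condition can hold only on topological spheres. We show that on arbitrary closed manifolds a generic $C^1$ cost has this uniqueness property, and that its optimal plans are all induced by maps. The same holds for a generic $C^\infty$ cost when the source has larger dimension than the target. In all other dimensions, uniqueness fails on a nonempty open set of smooth costs. This answers a question of McCann and Rifford in every $C^k$ topology, except $C^2$ in equal dimensions. We also weaken the subtwist condition so as to allow saddle points.

## 1. Introduction

Except in Theorem C, $X$ and $Y$ are closed smooth manifolds of dimensions $n,m\ge1$. Given a continuous cost $c$, a plan is *optimal* if it minimizes $\int c\,d\gamma$ among probability measures on $X\times Y$ with given marginals $\mu,\nu$. Write "a.c." for absolutely continuous. We consider three classes of costs, $\mathcal M\subset\mathcal U\subset\mathcal U_{ac}$.

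- $\mathcal U_{ac}$: the optimal plan is unique whenever $\mu$ and $\nu$ are both a.c.
- $\mathcal U$: the optimal plan is unique for every a.c. $\mu$ and every $\nu$.
- $\mathcal M$: for every a.c. $\mu$ and every $\nu$, the optimal plan is unique and is concentrated on the graph of a map $X\to Y$.

### Previous results

The main theorem of Ahmad, Kim and McCann [1, Theorem 5.1], following Chiappori, McCann and Nesheim [2], says that $c\in C^1$ belongs to $\mathcal U$ if it is *subtwisted*. This means that for $y_1\ne y_2$ the function $c(\cdot,y_1)-c(\cdot,y_2)$ has no critical points except at most one global minimum and at most one global maximum. They asked what happens in other topologies, and expected uniqueness for all smooth densities to be a generic property of the cost.

The classical twist condition, which forbids all critical points, implies $c\in\mathcal M$. No $C^1$ cost satisfies it on a closed manifold.

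For arbitrary topology, the strongest results I know are the following.

- McCann and Rifford [3] constructed a smooth cost in $\mathcal U_{ac}$ on any $X\times Y$. They also proved that for one *fixed* pair $(\mu,\nu)$, a generic $C^k$ cost has a unique optimal plan.
- For $n=m$, they proved that generic smooth costs have no cyclic chains, and that a $C^2$ cost whose mixed Hessian is somewhere invertible is not in $\mathcal M$ [3, Theorem 1.1].
- Moameni and Rifford [4] gave further sufficient conditions for uniqueness, and proved that $\mathcal U_{ac}$ is dense in the $C^0$ topology.

McCann and Rifford write: "We do not know if uniqueness of optimal plans between absolutely continuous measures holds for generic costs."

### New results

Let $C^{2-}=\bigcap_{\alpha<1}C^{1,\alpha}$, with its Fréchet topology. A set is *residual* if it contains a dense $G_\delta$.

**Theorem A.**

1. For all $X$ and $Y$, the class $\mathcal M$ is residual in $C^0(X\times Y)$, in $C^1(X\times Y)$ and in $C^{2-}(X\times Y)$.
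2. If $n>m$, then $\mathcal M$ is residual in $C^k(X\times Y)$ for every $0\le k\le\infty$.

Thus the conclusion of [1] holds generically in every topology, with one limb instead of two. A single residual set serves all marginals. By [3, Theorem 1.1], part 1 is false in $C^2$.

**Theorem B.** Let $n\le m$ and $0<\alpha\le1$. There is a smooth cost $c_0$ on $X\times Y$ such that every cost in some $C^{2,\alpha}$ neighbourhood of $c_0$ has two distinct optimal plans with the same marginals $\mu,\nu$. The measure $\mu$ has a bounded density, and so does $\nu$ if $n=m$.

Combining these theorems, and exchanging $X$ and $Y$ in Theorem A when $n<m$, gives a classification.

**Corollary.** Let $3\le k\le\infty$. The class $\mathcal U$ is residual in $C^k$ if and only if $n>m$. The class $\mathcal U_{ac}$ is residual in $C^k$ if and only if $n\ne m$. In the remaining cases these classes are not even dense.

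Two questions remain open. One is the $C^2$ topology, in the cases not covered by Theorem A. The other is whether the densities in Theorem B can be taken smooth. In particular, the expectation of [1] for smooth densities in equal dimensions is proved here in $C^1$ and $C^{2-}$, but is not decided in $C^\infty$.

The mechanism behind Theorem A(2) also gives a criterion containing the subtwist theorem. Call a critical point $x_0$ of $c(\cdot,y_1)-c(\cdot,y_2)$ *non-involutive* if there are neighbourhoods $U\ni x_0$ and $V_i\ni y_i$, and finitely many smooth functions on $T^*U$, such that:

- $c$ is $C^2$ on each $U\times V_i$;
- each of the functions vanishes on one of the two sets $\{(x,d_xc(x,y)):x\in U,\ y\in V_i\}$;
- some iterated Poisson bracket of the functions is nonzero at $(x_0,d_xc(x_0,y_1))$.

**Theorem C.** As in [1], let $X,Y$ be separable manifolds, not necessarily compact. Let $c\in C^1$ be bounded, with $d_xc$ locally bounded in $x$ uniformly in $y$. Suppose that for $y_1\ne y_2$, every critical point of $c(\cdot,y_1)-c(\cdot,y_2)$ is the unique global minimum, or the unique global maximum, or non-involutive. Then for every a.c. $\mu$ and every $\nu$ the optimal plan is unique, and it is concentrated on a numbered limb system with at most two limbs.

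For example, let $X=(-1,1)^2$ and let $Y$ be two copies of $(-1,1)$. Put $c=x_1y$ on the first copy and $c=x_2(y+x_1)$ on the second. All the critical points are saddles, so the subtwist condition fails. They are non-involutive, as the functions $p_2$ and $p_1-x_2$ show.

### Standard facts

We use the following consequences of Kantorovich duality for bounded continuous costs [5, Theorem 5.10]. A plan is optimal if and only if its support is $c$-cyclically monotone. In that case there is $v:Y\to\mathbb R\cup\{-\infty\}$ such that $u(x)=\inf_y[c(x,y)-v(y)]$ is finite and $u(x)+v(y)=c(x,y)$ on the support. On compact spaces, one continuous $v$ works for all optimal plans with given marginals.

We also use that a measure concentrated on a graph is determined by its first marginal [1, Lemma 3.1].

## 2. Poisson brackets and the proof of Theorem C

Write $\{H,K\}=H_p\cdot K_x-H_x\cdot K_p$. The next lemma is an almost-everywhere version of the classical compatibility condition for two Hamilton–Jacobi equations.

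**Lemma 1.** Let $f$ be semiconcave on an open subset of $\mathbb R^n$, and let $E$ be a measurable subset. Suppose smooth functions $H,K$ vanish at $(x,\nabla f(x))$ for a.e. $x\in E$. Then at $(x,\nabla f(x))$, for a.e. $x\in E$,
$$H_x+D^2f\,H_p=0\qquad\text{and}\qquad\{H,K\}=0 .$$

*Proof.* By Alexandrov's theorem, $\nabla f$ is differentiable almost everywhere, relative to its domain, with symmetric derivative $D^2f$. Differentiating at density points of $E$ gives the first identity, for both $H$ and $K$. Therefore
$$\{H,K\}=-H_p\cdot D^2f\,K_p+D^2f\,H_p\cdot K_p=0.\qquad\blacksquare$$

The lemma can be applied repeatedly, so all iterated brackets vanish as well. This needs no further regularity of $f$.

*Proof of Theorem C.* Let $\gamma_1,\gamma_2$ be optimal. Let $Z$ be the support of their average, and let $u,v$ be potentials for it. Call $x$ and $y$ *partners* if $(x,y)\in Z$. The function $u$ is locally Lipschitz. Wherever it is differentiable, $du(x)=d_xc(x,y)$ for every partner $y$ of $x$.

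Consider a non-involutive triple $(x_0,y_1,y_2)$. Shrink $U,V_1,V_2$ so that $c$ has bounded second derivatives on $U\times V_1$, and the bracket is nonzero at $(x,d_xc(x,y))$ for all $(x,y)\in U\times V_1$. Let $E$ be the set of $x\in U$ having partners in both $V_1$ and $V_2$.

If $E\ne\emptyset$, then $f=\inf_{y\in V_1}[c(\cdot,y)-v(y)]$ is semiconcave and equals $u$ on $E$. So $df=du$ a.e. on $E$, and all the given functions vanish at $(x,df(x))$ for a.e. $x\in E$. By Lemma 1, $E$ is null.

Countably many such sets $U\times V_1\times V_2$ cover all non-involutive triples. We may therefore replace $Z$ by a $\sigma$-compact subset of full measure with the following property. Whenever $x$ has distinct partners $y_1,y_2$, it is the unique global minimum of $c(\cdot,y_1)-c(\cdot,y_2)$, after exchanging $y_1$ and $y_2$ if necessary.

We finish as in [1]. If $x'$ is also a partner of $y_1$, monotonicity gives
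$$c(x',y_1)-c(x',y_2)\le c(x,y_1)-c(x,y_2),$$
so $x'=x$. Let $Y_0$ be the Borel set of points of $Y$ with at least two partners. Then the part of $Z$ over $Y\setminus Y_0$ is an antigraph, and the part over $Y_0$ is a graph. These are the two limbs. The restriction of $\gamma_i$ to the antigraph is determined by $\nu$. Its restriction to the graph is then determined by $\mu$. Hence $\gamma_1=\gamma_2$. ∎

## 3. Proof of Theorem A

Fix a closed coordinate cube $U\subset X$ and disjoint closed coordinate cubes $A,B\subset Y$. Let $\mathcal F(c,A)$ be the set of functions on $U$ of the form
$$f(x)=\min_{y\in A}[c(x,y)-v(y)],\qquad v\in C(A).$$
With $|\cdot|$ denoting Lebesgue measure on $U$, put
$$\mathcal O(U,A,B,\varepsilon)=\{c:\ |\{f=g\}|<\varepsilon\ \text{ for all } f\in\mathcal F(c,A),\ g\in\mathcal F(c,B)\}.$$

**Lemma 2.** These sets are open in $C^0$, and a countable intersection of them is contained in $\mathcal M$.

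*Proof.* Suppose $c_i\to c$ uniformly and $|\{f_i=g_i\}|\ge\varepsilon$, with $f_i\in\mathcal F(c_i,A)$ and $g_i\in\mathcal F(c_i,B)$. Subtract a common constant so that $f_i$ and $g_i$ both vanish at some point. By equicontinuity we may assume $f_i\to f$ and $g_i\to g$ uniformly.

The function $f_i$ is also represented by $v_i(y)=\min_U[c_i(\cdot,y)-f_i]$, and these $v_i$ converge uniformly. So $f\in\mathcal F(c,A)$, and likewise $g\in\mathcal F(c,B)$. The set $\{f=g\}$ contains $\limsup_i\{f_i=g_i\}$, so it has measure at least $\varepsilon$. This proves openness.

Now let $U$ range over a finite cover of $X$, let $A,B$ range over disjoint members of a countable neighbourhood basis of $Y$, and let $\varepsilon=1,\frac12,\frac13,\dots$. Take $c$ in the intersection and $v\in C(Y)$. If $c(x,\cdot)-v$ has two minimizers, then $x$ lies in one of countably many null sets $\{f=g\}$. So the minimizer is unique for a.e. $x$. By duality, all optimal plans from an a.c. $\mu$ to a given $\nu$ lie on one graph, and hence coincide. ∎

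By Baire's theorem it remains to prove that each $\mathcal O=\mathcal O(U,A,B,\varepsilon)$ is dense. Smooth costs are dense in all the spaces considered, so we start from a smooth $c$. The members of $\mathcal F(c,A)$ and $\mathcal F(c,B)$ are then Lipschitz and semiconcave, with constants depending only on $c$.

Using a fixed cutoff, we can add a function $\varphi(x)$ to $c$ on $U\times B$ without changing $c$ on $U\times A$. For the new cost, the sets to be estimated are
$$E=\{f=g+\varphi\},\qquad f\in\mathcal F(c,A),\quad g\in\mathcal F(c,B).$$

### Part 1

Take $\varphi=\lambda^{-2}\log\lambda\,\sin(\lambda x_1)$. The perturbation tends to zero in $C^{2-}$ as $\lambda\to\infty$.

On each segment of $U$ parallel to $e_1$, the derivative of $f-g$ has total variation at most a constant $C$ independent of $f$ and $g$. Differentiating twice at density points gives $\partial_1^2(f-g)=\partial_1^2\varphi$ a.e. on $E$. Hence
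$$\log\lambda\int_E|\sin\lambda x_1|\,dx\le C .$$
Splitting $E$ according to whether $|\sin\lambda x_1|\le\eta$, we get
$$|E|\le C\eta+\frac{C}{\eta\log\lambda}.$$
Choose $\eta$ small and then $\lambda$ large. The perturbed cost lies in $\mathcal O$.

### Part 2

By polynomial approximation and cutoffs, we may assume that $c$ is a polynomial in coordinates on $U\times A$ and on $U\times B$.

Since $n+m<2n$, the $2n$ polynomials $(x,\nabla_xc(x,y))$ on $U\times A$ are algebraically dependent. So there is a nonzero polynomial $R$ with $R(x,\nabla f(x))=0$ a.e., for every $f\in\mathcal F(c,A)$.

At each zero of $R$, some partial derivative $H$ of $R$, of order at least $0$, satisfies $H=0$ and $dH\ne0$. By the first identity in Lemma 1, almost everywhere on $\{H(x,\nabla f)=0\}$ the equality $H_p=0$ forces $dH=0$. Thus, for a.e. $x$, there is $H$ in a fixed finite family with
$$H(x,\nabla f(x))=0,\qquad H_p(x,\nabla f(x))\ne0.$$
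The same holds for $g\in\mathcal F(c,B)$, with a finite family of polynomials $K$.

Put $K^\varphi(x,p)=K(x,p-\nabla\varphi(x))$ and $\mathcal L=\{H,\cdot\}$. We have $\nabla f=\nabla g+\nabla\varphi$ a.e. on $E$. If $|E|>0$, Lemma 1 shows that for some pair $(H,K)$ there is a solution $(x,p)$ of
$$\mathcal L^iK^\varphi(x,p)=0\quad(0\le i\le2n),\qquad H_p(x,p)\ne0,\qquad K^\varphi_p(x,p)\ne0. \tag{1}$$

Let $\varphi$ range over the space $\mathcal P$ of polynomials of degree at most $2n+1$. We claim that (1) has no solution for almost every $\varphi\in\mathcal P$.

The derivative of $K^\varphi(x,p)$ with respect to $\nabla\varphi(x)$ is $-K_p^\varphi$. For $i\ge1$, induction gives
$$\mathcal L^iK^\varphi=-D^{i+1}\varphi(x)[K^\varphi_p,H_p,\dots,H_p]+\big(\text{a function of }x,p,D\varphi(x),\dots,D^i\varphi(x)\big).$$
The derivatives of $\varphi$ at $x$ of orders $1,\dots,2n+1$ can be varied independently, and a symmetric product of nonzero vectors is nonzero. By this triangular structure, the map
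$$(x,p,\varphi)\longmapsto\big(\mathcal L^iK^\varphi(x,p)\big)_{0\le i\le 2n}\in\mathbb R^{2n+1}$$
is a submersion on the open set where $H_p\ne0$ and $K_p^\varphi\ne0$. Its zero set there is a manifold of dimension $\dim\mathcal P-1$, whose projection to $\mathcal P$ is null. This proves the claim.

There are only finitely many pairs $(H,K)$. So there are arbitrarily small $\varphi\in\mathcal P$ for which $|E|=0$ for all $f$ and $g$. This proves Theorem A. ∎

## 4. Proof of Theorem B

As in [3], a cost generates a multivalued dynamics. We lift it to 1-jets of potentials and build long orbits that stay near the zero jet and fill most of a cube. Alternate links of these orbits will converge to two different optimal plans.

The orbits are built scale by scale, in the spirit of the Anosov–Katok method. At each scale the errors are corrected by commutators, an idea taken from the Solovay–Kitaev algorithm.

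### 4.1 Contact maps and systems

Write $\zeta=(x,p,z)\in\mathbb R^n\times\mathbb R^n\times\mathbb R$, $w=(x,p)$ and $\omega=dz-p\cdot dx$. A *contact map* is a $C^1$ map
$$g(w,z)=(\bar g(w),\,z+S(w))$$
with $\bar g$ symplectic and $g^*\omega=\omega$. Domains and norms refer to $(\bar g,S)$ as functions of $w$. Put $\Omega=[-2,2]^{2n}$, and let $[\cdot]_\alpha$ be the Hölder seminorm.

The contact maps with $\bar g$ affine form a Lie group $G$, the semidirect product of $Sp(2n,\mathbb R)$ and the Heisenberg group. Its Lie algebra $\mathfrak g=\mathfrak{sp}\oplus\mathbb R^{2n}\oplus\mathbb R$ satisfies $[\mathfrak g,\mathfrak g]=\mathfrak g$, because
$$[\mathfrak{sp},\mathfrak{sp}]=\mathfrak{sp},\qquad[\mathfrak{sp},\mathbb R^{2n}]=\mathbb R^{2n},\qquad[\mathbb R^{2n},\mathbb R^{2n}]=\mathbb R.$$
Give $\mathfrak g$ a Euclidean norm. Let $\Xi$ consist of an orthonormal basis and its negatives, and let $\Xi_2=\{[\xi_1,\xi_2]:\xi_1,\xi_2\in\Xi\}$. Both are finite symmetric spanning sets. Near the identity of $G$, $|\log g|$ is comparable to $\|g-\mathrm{id}\|_{C^1(\Omega)}$.

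Let $\tau(\lambda)\in G$ be the translation of $x$ by $\lambda e_1$. If $\sum|\lambda_i|\le1$ and $\sum|\eta_i|$ is small, then
$$\prod_i\tau(\lambda_i)\exp\eta_i=\tau\Big(\sum\lambda_i\Big)\exp O\Big(\sum|\eta_i|\Big). \tag{2}$$

Fix an integer $\kappa\ge4/\alpha$. At *level* $j$ set
$$L=2^j,\qquad\theta=1/L,\qquad r=r_j=L^{-\kappa}.$$
Thus $L^2\le r^{-1/2}$, $\theta\ge r^{1/4}$ and $r^\alpha L^2\to0$. Primes refer to level $j+1$. We always assume that $j$ is large. All $O(\cdot)$ and $o(\cdot)$ estimates, taken as $j\to\infty$, depend only on $n$ and $\alpha$.

The *alphabet* of level $j$ has $O(j)$ letters $s$, each with a model $m_s\in G$.

| Letter | Model |
|---|---|
| $a$ | $\tau(r)$ |
| shifts | $\tau(r\pm t)$, for $t\in2^{\mathbb Z}\cap[r^4,r^{3/2}]$ |
| controls | $\tau(r)\exp(t\xi)$, for $t\in2^{\mathbb Z}\cap[r^8,r^4]$ and $\xi\in\Xi$ |
| $b$ | $\tau(Lr)$ |
| $d$ | $\tau(-(L^2-1)r)$ |

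The letters in the first three lines are *unit letters*. A word is *positive* if it uses no inverses.

A *system of level $j$* is a family of contact maps $g_s$ on $\Omega$, one for each letter, such that
$$\|g_s-m_s\|_{C^1(\Omega)}\le r^9,\qquad[D\bar g_s]_\alpha\le r^{13}. \tag{3}$$
Let $\hat g_s\in G$ be the element with the same 1-jet as $g_s$ at the origin. Since $dS=\bar g^*(p\cdot dx)-p\cdot dx$, we have
$$\|g_s-\hat g_s\|_{C^1(\Omega)}=O(r^{13}),\qquad\hat g_s=m_s\exp O(r^9).$$
For a word $W$, let $\hat W\in G$ be the corresponding product of the $\hat g_s$. The "first" letter of a word is the one applied first.

### 4.2 Steering by positive words

The next lemma produces words that are more accurate than their letters.

**Lemma 3.** Fix $C_0$, and consider a system of large level $j$. Let
$$\Theta=\tau(Lr+\lambda)\exp\eta,\qquad|\lambda|\le r^{3/2},\quad|\eta|\le C_0r^4.$$
There is a positive word $W$ of exactly $L$ unit letters with $\hat W=\Theta\exp O(r^{12})$. For each $l\le L$, the product in $G$ of its first $l$ letters is $\tau(lr+O(r^{3/2}))\exp O(r^4)$. The constants may depend on $C_0$.

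*Proof.* **Step 1: an algebraic fact.** Let $\mathbb F$ be a free group with lower central series $\mathbb F=\mathbb F_1\supset\mathbb F_2\supset\cdots$. We show that every element of $\mathbb F/\mathbb F_{13}$ has the form $V^{-1}\tilde V$, with $V$ and $\tilde V$ positive words. The argument uses the semigroup identities of Mal'cev and Neumann–Taylor.

Given positive words $u_0,v_0$, put $u_{i+1}=v_iu_i$ and $v_{i+1}=u_iv_i$. If $u_i\equiv v_i$ modulo $\mathbb F_{i+1}$, then $u_i$ and $v_i$ commute modulo $\mathbb F_{i+2}$. By induction, $u_{12}\equiv v_{12}$ modulo $\mathbb F_{13}$.

This relation reads $Pu_0\equiv Qv_0$ with $P,Q$ positive, so $u_0v_0^{-1}\equiv P^{-1}Q$. Hence the elements $V^{-1}\tilde V$ form a subgroup. This subgroup contains the generators, which proves the fact.

**Step 2: switches.** A *switch* for $(t,\xi)$ is a pair $(V,\tilde V)$ of positive words of the same bounded length such that
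$$\hat{\tilde V}=\hat V\exp(t\xi+o(t)).$$
We construct switches for every power $t$ of $4$ in $[r^{12},r^4]$.

If $t\ge r^8$ and $\xi\in\Xi$, let $V=a$ and let $\tilde V$ be the control for $(t,\xi)$.

If $t<r^8$ and $\xi=[\xi_1,\xi_2]\in\Xi_2$, let $s_i$ be the control for $(\sqrt t,\xi_i)$. Then $\hat g_a^{-1}\hat g_{s_i}=\exp(\sqrt t\,\xi_i+O(r^9))$. The commutator of these two elements is $\exp(t\xi+o(t))$.

Apply Step 1, once and for all, in the free group on three symbols $a,s_1,s_2$. It gives positive words with
$$V^{-1}\tilde V=[a^{-1}s_1,\,a^{-1}s_2]\,e,\qquad e\in\mathbb F_{13}.$$
They have equal length, since the right side has exponent sum zero. The element $e$ is a fixed product of 13-fold commutators. The three letters evaluate to elements within $O(r)$ of the identity, so $\hat e=\exp O(r^{13})$. As $r^{13}=o(t)$, the pair $(V,\tilde V)$ is a switch.

**Step 3: successive corrections.** Choose an integer $R$ such that every $\rho\in\mathfrak g$ is within distance $R-1$ of a sum of at most $R|\rho|$ elements of $\Xi$, and likewise of $\Xi_2$. Such an $R$ exists by rounding coordinates in a basis.

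Form an initial word $W$ from:

- the shifts given by the binary expansion of $\lambda$, up to an error $O(r^4)$;
- $4R^2$ copies of $V$ for each switch with $t<r^4$;
- enough letters $a$ to bring the length to $L$.

The first two items use only $O(j)$ letters. The sizes of their controls sum to $O(r^4)$, by a geometric series. By (2), the error $\rho=\log(\Theta^{-1}\hat W)$ is $O(r^4)$.

Replacing a copy of $V$ by $\tilde V$ multiplies $\hat W$ on the right by a conjugate of $\exp(t\xi+o(t))$. The conjugating element is a partial product, which is $o(1)$-close to the identity. So, as long as $\rho=O(t)$, the replacement changes $\rho$ by $t\xi+o(t)$.

First use boundedly many of the padding letters $a$ as switches at scale $t=r^4$, to obtain $|\rho|\le Rr^4$. Then pass through the smaller scales in decreasing order. On reaching scale $t$ we have $|\rho|\le4Rt$, and at most $4R^2$ replacements give $|\rho|\le Rt$. At the end, $|\rho|\le Rr^{12}$.

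Throughout this process the sizes of the controls sum to $O(r^4)$, and those of the shifts to $O(r^{3/2})$. So (2) gives the assertion about partial products. ∎

### 4.3 Passing to the next level

Divide $[0,1]^n$ into $r^{-n}$ cubical *cells* of side $r$. Group them into *rows* of $L^2$ consecutive cells in the direction $e_1$.

Fix a system of level $j$ and a row. Number its cells $0,\dots,L^2-1$, with cell $0$ equal to $x_0+[0,r]^n$, and put
$$\sigma(x,p,z)=(x_0+rx,\ rp,\ r^2z).$$
Since $\sigma^*\omega=r^2\omega$, conjugation by $\sigma$ preserves contact maps. The map $g\mapsto\sigma g\sigma^{-1}$ preserves $G$ and acts on $\mathfrak g$ with uniformly bounded norm. Hence each model $m'_s$ of level $j+1$ satisfies
$$\sigma m'_s\sigma^{-1}=\tau(\lambda)\exp O(r^4),\qquad|\lambda|\le r^{3/2}.$$

List the letters of level $j+1$ as $s_0,\dots,s_N$, with $s_N=a'$. Here $N=O(j)$. Form a directed labelled graph on the vertices $0,\dots,L^2-1$ as follows.

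- For $0\le i<N$, an edge $iL\to(i+1)L$ is labelled $b$.
- For $0\le i\le N$, the edges $iL\to iL+1\to\dots\to(i+1)L$ spell a word $W_i$ of $L$ unit letters, to be chosen.
- For $(N+1)L\le l<L^2-1$, the edge $l\to l+1$ is labelled $a$.
- The edge $L^2-1\to0$ is labelled $d$.

The *$i$-th chord* is the last edge of $W_i$ if $i<N$, and the $d$-edge if $i=N$. Deleting the chords leaves a spanning tree directed away from $0$. Let $T_l$ be the composition of the maps $g_s$ along the tree path from $0$ to $l$. If the $i$-th chord is $l\to l^*$, with label $s$, define
$$g'_{s_i}=\sigma^{-1}\,T_{l^*}^{-1}\,g_s\,T_l\,\sigma . \tag{4}$$

**Lemma 4.** The words $W_i$ can be chosen so that (4) is a system of level $j+1$ and, on $\Omega_0=[-\frac32,\frac32]^{2n}$,
$$\|T_l-\tau(lr+\lambda_l)\|_{C^1}=O(r^4),\qquad\lambda_l=O(r^{3/2}). \tag{5}$$

*Proof.* The words between $\sigma^{-1}$ and $\sigma$ in (4) are
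$$b^{-i-1}W_i\,b^i\quad(i<N),\qquad d\,a^{L^2-1-(N+1)L}\,W_N\,b^N .$$
Set the value in $G$ of each word equal to $\sigma m'_{s_i}\sigma^{-1}$, and solve for $\hat W_i$. By (2), the solution is a target $\Theta$ of the form allowed in Lemma 3, with a uniform $C_0$. Choose $W_i$ by that lemma. The value of the whole word is then $\sigma m'_{s_i}\sigma^{-1}\exp O(r^{12})$.

Each of these words has $O(L^2)$ factors, whose $C^1$ distances from the identity sum to $O(L^2r)=o(1)$. So all partial compositions of the actual maps are defined on $\Omega_0$ and have uniformly bounded derivatives. By the chain rule and (3), each such composition differs from its value in $G$ by $O(L^2r^{13})$ in $C^1(\Omega_0)$. The derivative of its symplectic part has Hölder seminorm $O(L^2r^{13})$. Together with Lemma 3, this proves (5).

The rescaling in (4) multiplies $C^1$ distances by at most $r^{-2}$, and these seminorms by $r^\alpha$. Therefore
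$$\|g'_s-m'_s\|_{C^1(\Omega)}=O(r^{10}),\qquad[D\bar g'_s]_\alpha=O(r^\alpha L^2r^{13})=o(r^{13}).$$
Since $r'=2^{-\kappa}r$, condition (3) holds at level $j+1$. ∎

### 4.4 Flat orbits that fill the cube

For two points $\zeta,\zeta^*$, put $\Delta x=x^*-x$, $\Delta p=p^*-p$ and
$$\beta=z^*-z-\tfrac12(p+p^*)\cdot\Delta x .$$
A set is *$\theta$-flat* if every pair of its points satisfies
$$|\Delta p|\le\theta|\Delta x|,\qquad|\beta|\le\theta|\Delta x|^2.$$
The maps $\sigma$ preserve $\theta$-flatness.

**Lemma 5.** Let $g$ be a contact map on a convex domain with $|D\bar g-I|\le\eta$, where $\eta$ is small, and let $\theta\le1$. Then $g$ maps $\theta$-flat sets to $(\theta+O(\eta))$-flat sets. On such sets it multiplies the distances $|\Delta x|$ by $1+O(\eta)$.

*Proof.* The vector $\Delta w$ changes by $O(\eta|\Delta x|)$. This gives the assertions about $\Delta x$ and $\Delta p$.

The number $\beta$ is the integral of $\omega$ over the segment $[\zeta,\zeta^*]$, and hence also over the image of that segment. In the $w$-space, the image curve and its chord have length $O(|\Delta x|)$ and are $O(\eta|\Delta x|)$-close in $C^1([0,1])$. They have the same endpoints, so their integrals of $p\cdot dx$ differ by $O(\eta|\Delta x|^2)$. Thus $\beta$ changes by $O(\eta|\Delta x|^2)$. ∎

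A *path* of a system is a finite sequence of distinct points $\zeta_i$ in which each step carries a letter $s$ and a direction. The step is *forward* with $\zeta_{i+1}=g_s\zeta_i$, or *backward* with $\zeta_i=g_s\zeta_{i+1}$.

**Proposition 6.** There is $j_0$ with the following property. Let $j_0\le j\le J$ and $P=r_jr_{j+1}\cdots r_J$. Every system of level $j$ has a family of disjoint paths, with union $\Lambda$, such that:

1. every point of $\Lambda$ has $x\in[\theta,1-\theta]^n$ and $|p|,|z|\le r^3$;
2. $\Lambda$ is $\theta$-flat, and distinct points have $|\Delta x|\ge(1-\theta)P$;
3. there are at most $P^{-n}$ points, at most $4^{-J}P^{-n}$ paths, and at least $(1-\sqrt\theta)P^{-n}$ forward $a$-steps.

*Proof.* Fix $J$ and use downward induction on $j$. We use only the rows contained in $[\theta,1-\theta]^n$. They form a fraction $1-O(\theta)$ of all $r^{-n}/L^2$ rows.

If $j=J$, take in each such row the path $\zeta,g_a\zeta,\dots,g_a^{L^2-1}\zeta$, where $\zeta=(\text{centre of cell }0,\,0,\,0)$. Its points are within $O(L^2r^9)$ of the points $(\text{centre of cell }l,\,0,\,0)$. All three properties follow.

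Now let $j<J$. For each row, apply the induction hypothesis to its system (4), obtaining paths with union $\Lambda'$. For $\zeta\in\Lambda'$ and $0\le l<L^2$, put $[l,\zeta]=T_l\sigma\zeta$.

*Properties 1 and 2 hold for the set of all these points, over all rows.* By (5), the point $[l,\zeta]$ has $|p|,|z|=O(r^4)$. It lies over cell $l$ of its row, at distance at least
$$r\theta'-O(r^{3/2})\ge r\theta/4$$
from the boundary of that cell. This gives property 1.

Two points over different cells have $|\Delta x|\ge r\theta/2\ge P$ and $|\Delta p|,|\beta|=O(r^4)$. Since $r^4=o(\theta^3r^2)$, they satisfy the flatness inequalities.

Points over the same cell are images of points of $\Lambda'$ under one map $T_l\sigma$. By Lemma 5 they are $(\theta/2+O(r^4))$-flat, and $|\Delta x|\ge(1-O(r^4))(1-\theta/2)P$. This gives property 2. In particular, all the points $[l,\zeta]$ are distinct.

*Lifting the paths.* For fixed $\zeta$, the points $[l,\zeta]$ form a copy of the tree, and its edges are steps of the level-$j$ system. By (4), if $\zeta^*=g'_{s_i}\zeta$, then the $i$-th chord $l\to l^*$ gives a step from $[l,\zeta]$ to $[l^*,\zeta^*]$.

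Replace each step of a path in $\Lambda'$ by this chord step, traversed in the same direction. Within each copy of the tree, join the arrival vertex to the departure vertex by the simple tree path. In the first copy start at vertex $0$, and in the last copy stop on arrival. This produces disjoint paths of level $j$. Let $\Lambda$ be their union over all the rows used. The two upper bounds in property 3 follow from those for $\Lambda'$.

*Counting $a$-steps.* Suppose a path leaves $\zeta$ by a forward $a'$-step. Its lift leaves the corresponding copy of the tree at vertex $L^2-1$. It cannot have arrived in that copy at the same vertex, since the preceding and following points of the path would then both equal $g'_{a'}\zeta$. Every other chord endpoint is at most $NL$. So the lift traverses forward all the $a$-edges from $(N+1)L$ to $L^2-1$. There are $L^2(1-O(j\theta))$ of them.

The total number of forward $a$-steps is therefore at least
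$$(1-O(\theta))\,(1-O(j\theta))\,\big(1-\sqrt{\theta/2}\big)\,P^{-n}\ \ge\ (1-\sqrt\theta)\,P^{-n},$$
because $j\theta=o(\sqrt\theta)$. ∎

### 4.5 Realizing a system by a cost

Let $Q=[-6,6]^n$ and $q(x,y)=\frac12|x-y|^2$. A function $c$ on $Q\times Q$ that is $C^2$-close to $q$ generates a contact map
$$\Phi_c:\ (x,\ \nabla_xc(x,y),\ z)\longmapsto(y,\ -\nabla_yc(x,y),\ z-c(x,y)).$$
It is defined and invertible on a fixed neighbourhood of $\Omega$. For example,
$$\Phi_q(x,p,z)=(x-p,\ p,\ z-\tfrac12|p|^2),$$
so $\Phi_q\in G$. Every element of $G$ near $\Phi_q$ is generated by a quadratic polynomial near $q$. To see this, use $(x,y)$ as coordinates in place of $(x,p)$ and take $c=-S$.

Fix a large level $j\ge j_0$. For each letter $s$, let $q_s$ be the quadratic polynomial generating $\Phi_qm_s^{-1}$. It is close to $q$.

Choose disjoint smoothly embedded copies of $Q$: one copy $U$ and copies $U_s$ in $X$, and copies $V_s,V_s^*$ in $Y$. This is possible since $n\le m$. Choose a smooth cost $c_0$ such that, in these coordinates:

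- $c_0=q$ on $U\times V_s$, on $U_s\times V_s$ and on $U_s\times V_s^*$;
- $c_0=q_s$ on $U\times V_s^*$;
- $c_0=2$ on all other products of these cubes.

Call the first four kinds of products *active*. For $c$ near $c_0$, each active product generates a contact map, which we index by the product. Define
$$h_s=\Phi_{U_s\times V_s}^{-1}\,\Phi_{U\times V_s},\qquad g_s=\Phi_{U\times V_s^*}^{-1}\,\Phi_{U_s\times V_s^*}\,h_s .$$
For $c=c_0$ we have $h_s=\mathrm{id}$ and $g_s=m_s$.

The matrix $D\bar\Phi_c$ is a smooth function of $D^2c$, and $D^2c_0$ is constant on each active product. So there is a $C^{2,\alpha}$ neighbourhood of $c_0$ in which:

- the maps $g_s$ form a system of level $j$;
- the maps $h_s$ are as $C^1$-close to the identity as we wish;
- $D^2_{xx}c\ge\frac12I$ on active products.

Fix $c$ in this neighbourhood. For each $J\ge j$, take the paths and the set $\Lambda$ given by Proposition 6.

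### 4.6 The two optimal plans

Each step of a path joins two points $\zeta$ and $g_s\zeta$. Let $x^0\in U$, $x^1\in U_s$ and $x^2\in U$ be the base points (first components) of $\zeta$, $h_s\zeta$ and $g_s\zeta$. Let $y\in V_s$ and $y^*\in V_s^*$ be the base points of
$$\Phi_{U\times V_s}\zeta=\Phi_{U_s\times V_s}h_s\zeta\qquad\text{and}\qquad\Phi_{U_s\times V_s^*}h_s\zeta=\Phi_{U\times V_s^*}g_s\zeta. \tag{6}$$
Define measures $\gamma_J^\pm$ by summing over all steps. A forward step contributes
$$P^n\big(\delta_{(x^0,y)}+\delta_{(x^1,y^*)}\big)\ \text{ to }\gamma_J^+,\qquad P^n\big(\delta_{(x^1,y)}+\delta_{(x^2,y^*)}\big)\ \text{ to }\gamma_J^- .$$
For a backward step, exchange the two contributions. Each measure has mass at most $2$. We check four properties.

**(a) The marginals nearly agree.** The $Y$-marginals of $\gamma_J^+$ and $\gamma_J^-$ are equal. The difference of the $X$-marginals telescopes along each path, so its total variation is at most $2\cdot4^{-J}$.

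**(b) The measures stay apart.** There are at most $P^{-n}$ steps, and at least $(1-\sqrt\theta)P^{-n}$ of them are forward $a$-steps. Hence
$$(\gamma_J^+-\gamma_J^-)(U\times V_a)\ge1-2\sqrt\theta\ge\tfrac12 .$$

**(c) The marginals are spread out.** In each cube, the atoms of a marginal are base points of images of $\Lambda$ under a single map: the identity, $h_s$, $\Phi_{U\times V_s}$ or $\Phi_{U\times V_s^*}$. The base component of that map is $C^1$-close to $x$ or to $x-p$. By property 2 of Proposition 6, the atoms are $P/4$-separated.

Each point of $\Lambda$ belongs to at most two steps, so each atom has mass at most $2P^n$. Thus every ball of radius $\varrho\ge P$ in a cube has mass at most $C\varrho^n$, with $C$ independent of $J$.

**(d) The supports are $c$-cyclically monotone.** Mark the base points of $\Lambda$ in $U$, and those of $h_s(\Lambda)$ in each $U_s$. At a marked point $x$, coming from $(x,p,z)$, set $u(x)=z$. By Lemma 5, each of the sets $\Lambda$ and $h_s(\Lambda)$ is $\frac1{10}$-flat.

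Let $(x,\bar y)$ be an atom of $\gamma_J^+$ or $\gamma_J^-$. By construction $\nabla_xc(x,\bar y)=p$. For any other marked point $x+\Delta x$ in the same cube,
$$u(x+\Delta x)-u(x)\ \le\ p\cdot\Delta x+\tfrac3{20}|\Delta x|^2\ \le\ c(x+\Delta x,\bar y)-c(x,\bar y).$$
So $x$ minimizes $c(\cdot,\bar y)-u$ among the marked points of its cube.

Exactly two cubes of $X$ form active products with the cube of $\bar y$. By the last components of (6), the minima over these two cubes are equal. Their common value is less than $1$, since $p$ and $z$ are small and $c$ is close to $q$. On every other cube, $c(\cdot,\bar y)-u>1$.

Hence $x$ minimizes $c(\cdot,\bar y)-u$ among all marked points. Summing this inequality around any cycle of atoms proves (d).

**Conclusion.** Let $J\to\infty$ along a subsequence on which $\gamma_J^\pm\to\gamma^\pm$ weakly. By (a), the limits have the same marginals. By (b) they are distinct, since $U\times V_a$ is open and closed in the union of the products of cubes. In particular their common mass is positive, and we normalize it to $1$.

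By (c) and $P\to0$, both marginals have bounded densities with respect to $n$-dimensional Lebesgue measure on the cubes. So $\mu$ has a bounded density on $X$, and $\nu$ has one on $Y$ if $m=n$.

Every point of the support of $\gamma^\pm$ is a limit of atoms of $\gamma_J^\pm$. By (d) and the continuity of $c$, both supports are $c$-cyclically monotone. Therefore $\gamma^+$ and $\gamma^-$ are distinct optimal plans. This proves Theorem B. ∎

**Remark.** For $n=m$, generic smooth costs have no cyclic chains [3]. So a generic smooth cost in our open set has none, and yet it fails to have unique optimal plans between bounded densities. The absence of periodic orbits in the dynamics of [3] therefore does not imply uniqueness.
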